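\documentclass[reqno]{amsart}
\usepackage{url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A Residue Proof of the Omega SPT Congruence Family]{A Residue Proof of the Single-Variable Form of the Omega SPT Congruence Family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2020 Nicolas Smoot showed that the generating functions behind Wang and Yang's congruences for $\mathrm{spt}_{\omega}$ modulo $5^{\alpha}$ are, after normalization, $5^{\alpha}$ times an integer polynomial in a hauptmodul $y$, divided by an explicit power of $1+5y$. His induction starts from 50 relations, which a computer assembles from 10 fundamental ones. We prove the same theorem with no such relations and no machine computation. A residue formula expresses the action of $U_5$ in weight 2 through the single power series $y(\tau)^5/y(5\tau)$. The 5-adic growth of this series is then read off from an identity between eta quotients.
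\end{abstract}

\maketitle

\section{Introduction}

In 2020 Nicolas Smoot \cite{Smoot} gave a single-variable form of a congruence family for $\mathrm{spt}_{\omega}$, the smallest parts function attached to the mock theta function $\omega(q)$. Our aim is a proof of his theorem in which every step can be checked by hand.

The family was conjectured by Liuquan Wang \cite{Wang} and established by Wang and Yang \cite{WY}.

\begin{theorem}\label{thmspt}
For $\alpha\ge 1$, write $\lambda_{\alpha}$ for the least positive inverse of $12$ modulo $5^{\alpha}$. For every $n\ge 0$,
\begin{align*}
\mathrm{spt}_{\omega}\left(2\cdot 5^{\alpha}n+\lambda_{\alpha}\right)\equiv 0\pmod{5^{\alpha}}.
\end{align*}
\end{theorem}

Put $q=e^{2\pi i\tau}$ with $\tau\in\mathbb{H}$, let $E_2(\tau)=1-24\sum_{n\ge 1}nq^n/(1-q^n)$, and define $c(n)$ by
\begin{align*}
\sum_{n=0}^{\infty}c(n)q^n=\frac{2E_2(2\tau)-E_2(\tau)}{(q^2;q^2)_{\infty}}.
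\end{align*}
One has $c(2n+1)=24\,\mathrm{spt}_{\omega}(2n+1)$ \cite[end of Section 3]{WY}, and every $\lambda_{\alpha}$ is odd. Theorem \ref{thmspt} thus reduces to another result of Wang and Yang:

\begin{theorem}\label{thmc}
If $5^{\alpha}$ divides $12n-1$, then $5^{\alpha}$ divides $c(n)$.
\end{theorem}

For $\alpha\ge 1$, these values of $c$ are collected in the series
\begin{align}
L_{\alpha}:=\Phi_{\alpha}\sum_{n=0}^{\infty}c\left(5^{\alpha}n+\lambda_{\alpha}\right)q^{n+1},\qquad
\Phi_{\alpha}:=\begin{cases}(q^{10};q^{10})_{\infty},&\alpha\text{ odd},\\ (q^{2};q^{2})_{\infty},&\alpha\text{ even}.\end{cases}\label{Ldef}
\end{align}
Smoot describes $L_{\alpha}$ by means of
\begin{align*}
F:=\frac{50E_2(10\tau)-25E_2(5\tau)-2E_2(2\tau)+E_2(\tau)}{24},\qquad
y:=q\,\frac{(q^2;q^2)_{\infty}(q^{10};q^{10})_{\infty}^3}{(q;q)_{\infty}^3(q^5;q^5)_{\infty}}.
\end{align*}
His result \cite[Theorem 1.3]{Smoot}, which contains Theorem \ref{thmc}, is the one that we prove here.

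\begin{theorem}\label{thmmain}
Set $\psi(\alpha):=\left\lfloor 5^{\alpha+1}/12\right\rfloor+1$. Then for every $\alpha\ge 1$,
\begin{align*}
\frac{(1+5y)^{\psi(\alpha)}}{5^{\alpha}\cdot F}\cdot L_{\alpha}\in\mathbb{Z}[y].
\end{align*}
\end{theorem}

The proofs in \cite{WY} and \cite{Smoot} both follow the plan of Watson \cite{Watson}. One computes $U_5$ on finitely many functions, extends the computation by a recurrence coming from a modular equation, and follows the powers of 5 through the recurrence. Wang and Yang use the two-generator version of this plan due to Paule and Radu \cite{PR}, and need 20 initial relations. Smoot needs 10, from which 50 are derived for a double induction on the functions $y^m/(1+5y)^n$. He must also carry a linear congruence among three coefficients through the whole argument. This localization method has since been applied to other families; see, for example, \cite{BS}.

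We make two changes. The first is to divide $L_{\alpha}$ by $q\,dy/dq$ rather than by $F$. The operator induced by $U_5$ then has a closed form: the coefficient of $y^r$ in the image of $g$ equals the coefficient of $y^{5r+4}$ in
\begin{align*}
g\cdot H^{r+1},\qquad H:=\frac{y(\tau)^5}{y(5\tau)}.
\end{align*}
This takes the place of the recurrence and all of its initial relations. The second change is to treat divisibility and denominators separately. We prove divisibility in a ring of power series in which $1+5y$ is a unit, and we obtain the exponent $\psi(\alpha)$ afterwards from the order of one pole.

Much of the material has a history. The functions $L_{\alpha}$, $F$, $Z$, $\rho$ and Lemma \ref{lemrec} are taken from \cite{WY}. The functions $x$, $y$, the identities of Lemma \ref{lemlinear}, and the denominator 6 in our valuations occur in \cite{Smoot}. We reprove what we need from these two papers. The residue formula is the familiar adjointness of $U_p$ and $q\mapsto q^p$, a duality used in Dwork's $p$-adic theory \cite{Dwork}, combined with the change of variable behind Lagrange inversion. Our estimate for $H$ is an elementary instance of the overconvergence of Frobenius \cite[Chapter 3]{Katz}, whose bearing on partition congruences is explained by Calegari \cite{Calegari}.

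Two recent papers also dispense with Watson's recurrences, in both cases through the theory of $p$-adic modular forms. Li \cite{Li} proves Ramanujan's family for powers of 5 by solving a differential congruence. Wei Wang \cite{WWang} treats general eta multipliers, and uses the canonical subgroup to estimate all matrix entries of $U_p$ at once. Our Main Lemma plays the same role as his estimate, but rests only on the binomial theorem and formal power series.

In Section 2 we collect the identities that we need. Section 3 contains the residue formula and the 5-adic estimates, and Section 4 the proof of Theorem \ref{thmmain}. Two lemmas depend on routine cusp analysis, which we postpone to Section 5. In Section 6 we explain what has become of Smoot's linear congruence.

\section{Key Functions}

We write $\eta_k:=\eta(k\tau)=q^{k/24}(q^k;q^k)_{\infty}$ and $D:=q\,d/dq$. Four eta quotients will be used:
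\begin{align}
y=\frac{\eta_2\eta_{10}^3}{\eta_1^3\eta_5},\qquad
x:=\frac{\eta_2^5\eta_5}{\eta_1^5\eta_{10}},\qquad
\rho:=\frac{\eta_2^2\eta_5^4}{\eta_1^4\eta_{10}^2},\qquad
Z:=\frac{\eta_{50}}{\eta_2}.\label{etadefs}
\end{align}

\subsection{Generating Functions}

The operator $U_5$ sends $\sum a(n)q^n$ to $\sum a(5n)q^n$. It preserves constant terms, and
\begin{align}
U_5\left(f(q^5)g(q)\right)=f(q)\,U_5\left(g(q)\right).\label{Ulinear}
\end{align}
We extend our sequence by $L_0:=2E_2(2\tau)-E_2(\tau)$ and $\Phi_0:=(q^2;q^2)_{\infty}$.

\begin{lemma}\label{lemrec}
Let $\alpha\ge 0$. Then $L_{\alpha+1}=U_5(ZL_{\alpha})$ if $\alpha$ is even, and $L_{\alpha+1}=U_5(L_{\alpha})$ if $\alpha$ is odd.
\end{lemma}

\begin{proof}
Let $\mu_{\alpha}$ be $(5^{\alpha}-1)/12$ for even $\alpha$, and $(5^{\alpha+1}-1)/12$ for odd $\alpha$. Then $\lambda_{\alpha}=5^{\alpha}-\mu_{\alpha}$ for $\alpha\ge 1$. With $c(n)=0$ for $n<0$, we therefore have
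\begin{align*}
L_{\alpha}=\Phi_{\alpha}\sum_{n\in\mathbb{Z}}c\left(5^{\alpha}n-\mu_{\alpha}\right)q^n\qquad(\alpha\ge 0).
\end{align*}
For even $\alpha$ we have $Z\Phi_{\alpha}=q^2\Phi_{\alpha+1}(q^5)$ and $\mu_{\alpha+1}=\mu_{\alpha}+2\cdot 5^{\alpha}$. For odd $\alpha$ we have $\Phi_{\alpha}=\Phi_{\alpha+1}(q^5)$ and $\mu_{\alpha+1}=\mu_{\alpha}$. Now apply (\ref{Ulinear}).
\end{proof}

\subsection{The Modular Equation}

The following standard fact is proved in Section 5.

\begin{lemma}\label{lemlinear}
We have $x=1+5y$ and $\rho=1+4y$.
\end{lemma}

Every other identity that we need comes from adding exponents in (\ref{etadefs}):
\begin{gather}
\frac{yx^5}{\rho}=\frac{\eta_2^{24}}{\eta_1^{24}},\qquad
\frac{y^5x}{\rho^5}=\frac{\eta_{10}^{24}}{\eta_5^{24}},\label{etaA}\\
xy=\frac{\eta_2^6\eta_{10}^2}{\eta_1^8},\qquad
\frac{\rho^2}{xy}=\frac{\eta_5^8}{\eta_2^2\eta_{10}^6},\qquad
\frac{y}{\rho}=\frac{\eta_1\eta_{10}^5}{\eta_2\eta_5^5}.\label{etaB}
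\end{gather}
The pair (\ref{etaA}) is the classical description of the two maps from $\mathrm{X}_0(10)$ to $\mathrm{X}_0(2)$; compare \cite{Maier}.

\begin{lemma}\label{lemids}
Let $Y:=y(5\tau)$, so that $H=y^5/Y$. Then
\begin{align}
xH&=\rho^5(1+5Y)^5-4xy^5,\label{modH}\\
\left(\frac{Z}{y^2\rho}\right)^2&=\frac{1+5Y}{xH},\label{modZ}\\
F=\frac{Dy}{y\rho},&\qquad L_0=\left(\frac{1}{y\rho}+\frac{25}{x}\right)Dy.\label{logder}
\end{align}
\end{lemma}

\begin{proof}
The substitution $\tau\mapsto 5\tau$ turns the first function in (\ref{etaA}) into the second. By Lemma \ref{lemlinear}, this says that
\begin{align*}
\frac{Y(1+5Y)^5}{1+4Y}=\frac{y^5x}{\rho^5}.
\end{align*}
Multiplication by $\rho^5(1+4Y)/Y$ gives (\ref{modH}).

The same substitution in the first identity of (\ref{etaB}) gives $Y(1+5Y)=\eta_{10}^6\eta_{50}^2/\eta_5^8$. Multiplying by the second, we find $Z^2=\rho^2Y(1+5Y)/(xy)$, which is (\ref{modZ}).

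Finally, $D\log\eta_k=kE_2(k\tau)/24$. Hence $F=D\log(y/\rho)$ by (\ref{etaB}), and $L_0=D\log(yx^5/\rho)$ by (\ref{etaA}). Since $1/y-4/\rho=1/(y\rho)$, we obtain (\ref{logder}).
\end{proof}

\section{Algebra Structure}

\subsection{A Ring of Power Series}

Both $y$ and $Dy$ lie in $q+q^2\mathbb{Z}[[q]]$. Thus $\mathbb{Z}[[q]]=\mathbb{Z}[[y]]$ and $\mathbb{Z}((q))=\mathbb{Z}((y))$, and $Dy$ is a unit in the latter ring. The series $H$ and $Z/(y^2\rho)$ lie in $1+y\mathbb{Z}[[y]]$. We write $[y^n]g$ for the coefficient of $y^n$ in $g$, and $v_5$ for the 5-adic valuation.

\begin{definition}
For an integer $k\ge 0$, let
\begin{align*}
\mathcal{V}_k:=\left\{\sum_{n\ge 0}a_ny^n\in\mathbb{Z}[[y]]\ :\ v_5(a_n)\ge\frac{n-k}{6}\text{ for all }n\right\}.
\end{align*}
Let $\mathcal{G}$ be the set of elements of $\mathcal{V}_0$ with constant term 1.
\end{definition}

The $\mathcal{V}_k$ are additive groups, with $\mathcal{V}_k\subseteq\mathcal{V}_{k+1}$ and $\mathcal{V}_j\mathcal{V}_k\subseteq\mathcal{V}_{j+k}$. In particular $\mathcal{V}_0$ is a ring, and the geometric series shows that $\mathcal{G}$ is a multiplicative group.

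An integer polynomial of degree at most $k$ lies in $\mathcal{V}_k$. An integer polynomial of degree at most $6e$ lies in $\mathcal{V}_0$ if its nonconstant coefficients are divisible by $5^e$. For instance, $x\in\mathcal{G}$ and $5y^5\in\mathcal{V}_0$.

\begin{lemma}\label{lemHZ}
Both $H$ and $Z/(y^2\rho)$ belong to $\mathcal{G}$. In particular, $Z\in\mathcal{V}_3$.
\end{lemma}

\begin{proof}
Put $Y=y^5/H$ in (\ref{modH}) and expand. The result is $H=\Psi(H)$, where
\begin{align*}
\Psi(K):=\frac{1}{x}\sum_{j=0}^{5}P_jK^{-j},\qquad
P_0:=\rho^5-4xy^5,\qquad
P_j:=\binom{5}{j}5^jy^{5j}\rho^5\quad(1\le j\le 5).
\end{align*}
Each of the polynomials $P_j$ lies in $\mathcal{V}_0$:
\begin{itemize}
\item $P_0$ has degree 6, and $P_0\equiv 1+4^5y^5-4y^5\equiv 1\pmod 5$;
\item for $1\le j\le 4$, $P_j$ has degree $5(j+1)$ and is divisible by $5^{j+1}$;
\item $P_5$ has degree 30 and is divisible by $5^5$.
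\end{itemize}
Also, $P_0$ has constant term 1, and $y^5$ divides the other $P_j$. It follows that $\Psi(\mathcal{G})\subseteq\mathcal{G}$. It also follows that if $K\in\mathcal{G}$ satisfies $K\equiv H\pmod{y^n}$ in $\mathbb{Z}[[y]]$, then $\Psi(K)\equiv\Psi(H)=H\pmod{y^{n+5}}$. So the elements $1,\Psi(1),\Psi(\Psi(1)),\dots$ of $\mathcal{G}$ agree with $H$ to arbitrarily high order, and therefore $H\in\mathcal{G}$.

Now let $S:=Z/(y^2\rho)$. By (\ref{modZ}) we have $S^2=(1+5y^5H^{-1})/(xH)\in\mathcal{G}$. Moreover,
\begin{align*}
S=\sum_{j\ge 0}\binom{1/2}{j}\left(S^2-1\right)^j,\qquad \binom{1/2}{j}\in\mathbb{Z}[\tfrac12].
\end{align*}
Hence the integer $[y^n]S$ has valuation at least $n/6$, and $S\in\mathcal{G}$. Since $y^2\rho$ is a cubic polynomial, $Z\in\mathcal{V}_3$.
\end{proof}

\subsection{Residue Formula}

Define a linear operator on $\mathbb{Z}((y))$ by
\begin{align*}
T(g):=\frac{U_5(g\cdot Dy)}{Dy}.
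\end{align*}

\begin{lemma}\label{lemres}
For all $g\in\mathbb{Z}((y))$ and $r\in\mathbb{Z}$,
\begin{align}
[y^r]\,T(g)=[y^{5r+4}]\left(g\cdot H^{r+1}\right).\label{residue}
\end{align}
\end{lemma}

\begin{proof}
Let $\CT$ denote the constant term with respect to $q$. For $n\ne -1$, the series $y^nDy=D(y^{n+1})/(n+1)$ has constant term 0, whereas $y^{-1}Dy$ has constant term 1. Hence $\CT(f\cdot Dy)=[y^{-1}]f$ for every $f\in\mathbb{Z}((y))$. Using this twice, together with (\ref{Ulinear}), we get
\begin{align*}
[y^r]\,T(g)&=\CT\left(y^{-r-1}U_5(g\cdot Dy)\right)=\CT\left(U_5\left(Y^{-r-1}g\cdot Dy\right)\right)\\
&=\CT\left(Y^{-r-1}g\cdot Dy\right)=[y^{-1}]\left(Y^{-r-1}g\right).
\end{align*}
It remains to substitute $Y^{-r-1}=y^{-5r-5}H^{r+1}$.
\end{proof}

\subsection{Main Lemma}

\begin{lemma}\label{lemmain}
For $k=2,3$ we have $T(\mathcal{V}_k)\subseteq 5\,\mathcal{V}_{k-2}$.
\end{lemma}

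\begin{proof}
Let $g\in\mathcal{V}_k$ and $b_r:=[y^r]\,T(g)$. By Lemma \ref{lemHZ}, $gH^{r+1}\in\mathcal{V}_k$ for all $r$. So (\ref{residue}) gives $b_r=0$ for $r<0$, and
\begin{align*}
v_5(b_r)\ge\frac{5r+4-k}{6}>0\qquad(r\ge 0).
\end{align*}
Each $b_r/5$ is therefore an integer, which is all that is required when $r=0$. When $r\ge 1$,
\begin{align*}
v_5(b_r/5)\ge\frac{5r-2-k}{6}\ge\frac{r-(k-2)}{6}.
\end{align*}
Thus $T(g)/5\in\mathcal{V}_{k-2}$.
\end{proof}

\section{Main Theorem}

Put $h_{\alpha}:=L_{\alpha}/Dy$. In this notation Lemma \ref{lemrec} reads
\begin{align*}
h_{\alpha+1}=T(Zh_{\alpha})\quad(\alpha\text{ even}),\qquad h_{\alpha+1}=T(h_{\alpha})\quad(\alpha\text{ odd}).
\end{align*}

\begin{theorem}\label{thmdiv}
For every $\alpha\ge 1$, we have $h_{\alpha}\in 5^{\alpha}\mathbb{Z}[[y]]$.
\end{theorem}

\begin{proof}
By (\ref{logder}) and Lemma \ref{lemHZ},
\begin{align*}
Zh_0=y\cdot\frac{Z}{y^2\rho}+\frac{25Z}{x}\in\mathcal{V}_3.
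\end{align*}
Assume that $Zh_{\alpha}\in 5^{\alpha}\mathcal{V}_3$ for some even $\alpha\ge 0$. Two applications of Lemma \ref{lemmain} give
\begin{align*}
h_{\alpha+1}\in 5^{\alpha+1}\mathcal{V}_1\subseteq 5^{\alpha+1}\mathcal{V}_2,\qquad h_{\alpha+2}\in 5^{\alpha+2}\mathcal{V}_0.
\end{align*}
Because $Z\in\mathcal{V}_3$, we then have $Zh_{\alpha+2}\in 5^{\alpha+2}\mathcal{V}_3$, and the induction continues.
\end{proof}

Since $\Phi_{\alpha}$ is a unit of $\mathbb{Z}[[q]]$, this already proves Theorem \ref{thmc}. For Theorem \ref{thmmain} we also have to locate the poles of $h_{\alpha}$. The next lemma involves no 5-adic estimates, and is proved in Section 5.

\begin{lemma}\label{lempoles}
For every $\alpha\ge 0$, we have $y\rho\,x^{\psi(\alpha)}h_{\alpha}\in\mathbb{C}[y]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemlinear} and (\ref{logder}),
\begin{align*}
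\frac{(1+5y)^{\psi(\alpha)}}{5^{\alpha}\cdot F}\cdot L_{\alpha}=y\rho\,x^{\psi(\alpha)}\cdot\frac{h_{\alpha}}{5^{\alpha}}.
\end{align*}
The right-hand side lies in $\mathbb{Z}[[y]]$ by Theorem \ref{thmdiv}, and in $\mathbb{C}[y]$ by Lemma \ref{lempoles}. Hence it lies in $\mathbb{Z}[y]$.
\end{proof}

\section{Orders at the Cusps}

We now prove Lemmas \ref{lemlinear} and \ref{lempoles}. Of the preceding results, this section uses only Lemma \ref{lemrec}.

\subsection{Preliminaries}

By a \textit{form} we mean a weakly holomorphic modular form with trivial character. Let $f$ be a form of even weight $k$ on $\Gamma_0(N)$. Let $a/c$ be a reduced fraction, and choose $\gamma\in\mathrm{SL}(2,\mathbb{Z})$ with first column $(a,c)$. We write $\ord(f,a/c)$ for the least exponent of $q$ in the expansion of $f|_k\gamma$. This exponent may be fractional, and it depends only on the $\Gamma_0(N)$-class of $a/c$. The order in the local parameter at a cusp of width $w$ is $w\cdot\ord(f,a/c)$.

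We rely on three standard facts.

\begin{enumerate}
\item[(A)] \cite[Section 3.8]{DS} The curve $\mathrm{X}_0(10)$ has four cusps $\infty$, $1/5$, $1/2$, $0$, of widths $1$, $2$, $5$, $10$. The fraction $a/c$ represents them when $\gcd(c,10)=10$, $5$, $2$, $1$, respectively.

\item[(B)] \cite{Newman}, \cite{Ligozat} Let $f=\prod_{\delta\mid N}\eta_{\delta}^{r_{\delta}}$. Suppose that $\sum r_{\delta}=0$, that 24 divides both $\sum\delta r_{\delta}$ and $\sum(N/\delta)r_{\delta}$, and that $\prod\delta^{r_{\delta}}$ is a rational square. Then $f$ is a form of weight 0 on $\Gamma_0(N)$, and
\begin{align*}
\ord(f,a/c)=\frac{1}{24}\sum_{\delta\mid N}r_{\delta}\frac{\gcd(c,\delta)^2}{\delta}.
\end{align*}

\item[(C)] \cite[Section 3.3]{DS} If $f$ is a form of weight 2 on $\Gamma_0(N)$, then $f\,dq/q$ is a meromorphic differential on $\mathrm{X}_0(N)$. It is holomorphic away from the cusps, and has order $w\cdot\ord(f,a/c)-1$ at a cusp $a/c$ of width $w$.
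\end{enumerate}

We also need the effect of $U_5$ on levels and orders. This is well known (compare \cite{AL} and \cite{GH}), but the proof is short.

\begin{lemma}\label{lemUord}
If $f$ is a form of weight $2$ on $\Gamma_0(50)$, then $U_5(f)$ is a form of weight $2$ on $\Gamma_0(10)$, and
\begin{align}
\ord\left(U_5(f),\frac{a}{c}\right)\ge\min_{0\le j\le 4}\ \frac{d_j^2}{5}\cdot\ord\left(f,\frac{a+jc}{5c}\right),\qquad d_j:=\gcd(a+jc,5c).\label{Uord}
\end{align}
\end{lemma}

\begin{proof}
We have $5U_5(f)(\tau)=\sum_{j=0}^4f((\tau+j)/5)$. The function $f(\tau/5)$ has weight 2 for the group of matrices in $\Gamma_0(10)$ whose upper right entry is divisible by 5. The translations by $0,\dots,4$ represent the cosets of this group in $\Gamma_0(10)$, so the sum has weight 2 for $\Gamma_0(10)$. With $\gamma$ as above, we can factor
\begin{align*}
\begin{pmatrix}1&j\\0&5\end{pmatrix}\gamma=\gamma_j\begin{pmatrix}d_j&*\\0&5/d_j\end{pmatrix},\qquad\gamma_j\in\mathrm{SL}(2,\mathbb{Z}),\qquad\gamma_j\infty=\frac{a+jc}{5c}.
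\end{align*}
The triangular factor multiplies the exponents of $q$ in $f|_2\gamma_j$ by $d_j^2/5$. This proves meromorphy at the cusps, as well as (\ref{Uord}).
\end{proof}

\subsection{Locating the Poles}

\begin{proof}[Proof of Lemma \ref{lemlinear}]
By (A) and (B), the quotients $y$, $\rho$, $x$ are functions on $\mathrm{X}_0(10)$, with the following orders in the local parameters:
\begin{align*}
\begin{array}{c|cccc}
 &\infty&1/5&1/2&0\\ \hline
y&1&0&0&-1\\
\rho&0&1&0&-1\\
x&0&0&1&-1
\end{array}
\end{align*}
Each has a simple pole at the cusp $0$ and no other pole. So $y$ is an isomorphism from $\mathrm{X}_0(10)$ to the Riemann sphere, and $\rho$ and $x$ are linear polynomials in $y$. These polynomials are determined by $y=q+O(q^2)$, $\rho=1+4q+O(q^2)$ and $x=1+5q+O(q^2)$.
\end{proof}

The table also shows that the cusps $\infty$, $1/5$, $1/2$, $0$ lie at $y=0$, $-1/4$, $-1/5$, $\infty$, respectively.

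\begin{proof}[Proof of Lemma \ref{lempoles}]
The Eisenstein series $L_0$ is a holomorphic form of weight 2 on $\Gamma_0(2)$ \cite[Section 1.2]{DS}. By (B), $Z$ is a form of weight 0 on $\Gamma_0(50)$, and for reduced fractions we have
\begin{align*}
\ord(Z,a/25)=\frac12,\qquad\ord(Z,a/10)=0,\qquad\ord(Z,1/2)=-\frac{2}{25}.
\end{align*}
By Lemmas \ref{lemrec} and \ref{lemUord}, every $L_{\alpha}$ is a form of weight 2 on $\Gamma_0(10)$.

Let $m_{\alpha}:=\psi(\alpha)-1$. This equals $(5^{\alpha+1}-5)/12$ for even $\alpha$, and $(5^{\alpha+1}-1)/12$ for odd $\alpha$. Thus $m_0=0$, while $m_{\alpha+1}=5m_{\alpha}+2$ for even $\alpha$ and $m_{\alpha+1}=5m_{\alpha}$ for odd $\alpha$. We claim that
\begin{align}
\ord(L_{\alpha},\infty)\ge 0,\qquad\ord(L_{\alpha},1/5)\ge 0,\qquad\ord(L_{\alpha},1/2)\ge-\frac{m_{\alpha}}{5}.\label{Lorders}
\end{align}
The first bound is clear from the $q$-expansion, and all three hold for $\alpha=0$. Assume them for some $\alpha$, and apply (\ref{Uord}) to $f=ZL_{\alpha}$ if $\alpha$ is even, or to $f=L_{\alpha}$ if $\alpha$ is odd.

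At $1/5$, the five points in (\ref{Uord}) are $(1+5j)/25$. All of them are $\Gamma_0(10)$-equivalent to $1/5$, so neither $L_{\alpha}$ nor $Z$ has negative order there. This gives the second bound for $\alpha+1$.

At $1/2$, the five points are $(1+2j)/10$. For $j\ne 2$ they are $\Gamma_0(10)$-equivalent to $\infty$, and again neither $L_{\alpha}$ nor $Z$ has negative order. For $j=2$ the point is $1/2$ and $d_j=5$. The corresponding term is at least $5(-m_{\alpha}/5-2/25)$ for even $\alpha$, and at least $5(-m_{\alpha}/5)$ for odd $\alpha$. In both cases this number is $-m_{\alpha+1}/5$, which proves (\ref{Lorders}).

By (C) and (\ref{Lorders}), the differential $h_{\alpha}\,dy=L_{\alpha}\,dq/q$ is holomorphic away from the cusps, and has poles of order at most $1$, $1$, $m_{\alpha}+1$ at $\infty$, $1/5$, $1/2$. Therefore $h_{\alpha}$ is a rational function of $y$ whose only possible finite poles are at $0$, $-1/4$, $-1/5$, with orders at most $1$, $1$, $\psi(\alpha)$. The factor $y\rho\,x^{\psi(\alpha)}$ removes all of them.
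\end{proof}

\section{Comparison With the Localization Method}

We close with two remarks that the proof does not depend on.

Smoot's induction requires that, for odd $\alpha$, the coefficients of $y$, $y^2$, $y^3$ in the polynomial of Theorem \ref{thmmain} sum to a multiple of 5. The remaining coefficients are multiples of 5 in his setting, so the requirement is that the polynomial vanish modulo 5 at $y=1$. Now $1\equiv-1/4\pmod 5$, and $y=-1/4$ is the cusp $1/5$. Because $\ord(Z,a/25)>0$, the argument of Section 5 shows that $L_{\alpha}$ vanishes at this cusp for all $\alpha\ge 1$. The polynomial is thus divisible by $1+4y$. Dividing by $Dy=y(1+4y)F$ removes this factor at the outset, and so no side condition has to be carried along.

Although we needed no explicit relations, formula (\ref{residue}) will produce them. Modulo $y^5$, equations (\ref{modH}) and (\ref{modZ}) give $H\equiv\rho^5/x$ and $Z/(y^2\rho)\equiv\rho^{-5/2}$. The constant term of $h_1$ is then
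\begin{align*}
[y^4]\left(Zh_0H\right)=[y^4]\left(1+5y+5y^2-5y^3+\cdots\right)\left(y+25y^2-25y^3+125y^4+\cdots\right)=120.
\end{align*}
This equals $c(3)$, and agrees with the first coefficient in Smoot's formula for $L_1$.

\end{document}
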